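\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tx}[1]{\textnormal{\texttt{#1}}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diver}{div}
\allowdisplaybreaks

\title[Limiting regularity for double phase problems]{Limiting regularity for double phase problems\\ at linear and nearly linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 49N60}
\keywords{Nonuniform ellipticity, $\mu$-ellipticity, double phase, doubling of variables}

\begin{document}
\begin{abstract}
We prove gradient H\"older continuity for bounded minimizers of the log double phase functional in the limiting case $q=1+\alpha$, and of its $\mu$-elliptic variants for $q\le 2-\mu+\alpha$. For iterated logarithms the limiting case fails when $\alpha<1$. Without boundedness, the exact range for the log functional is $q\le 1+\alpha$, $(n-2)(q-1)\le 1+\alpha$.
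\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent We determine all exponents for which Schauder theory holds for scalar minimizers of
\begin{equation}\label{model}
\mathcal L(w;\Omega):=\int_\Omega |Dw|\log(1+|Dw|)+a(x)|Dw|^q\dx ,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, and
\begin{equation}\label{coef}
0\le a\in C^{0,\alpha}(\Omega),\qquad \alpha\in(0,1].
\end{equation}
De Filippis \& De Filippis \& Piccinini \cite{ddp} proved that bounded minimizers have H\"older continuous gradient if $q<1+\alpha$, and that they may be singular if $q>1+\alpha$. They left the case of equality open. Our first result settles it, and says when boundedness can be dropped.

\begin{theorem}\label{t1}
Assume \eqref{coef} and
\begin{equation}\label{range}
1<q\le 1+\alpha .
\end{equation}
Every locally bounded local minimizer of $\mathcal L$ has locally H\"older continuous gradient. If in addition
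\begin{equation}\label{dim}
(n-2)(q-1)\le 1+\alpha,
\end{equation}
then every local minimizer is locally bounded.
\end{theorem}

\noindent Note that \eqref{range} implies \eqref{dim} when $n\le4$. More generally, we consider
\begin{equation}\label{gen}
\mathcal H(w;\Omega):=\int_\Omega \tx L(Dw)+a(x)(s^2+|Dw|^2)^{q/2}\dx,\qquad s\in[0,1],
\end{equation}
possibly under a constraint $w\ge\psi$. We assume that $\tx L\in C^1(\R^n)\cap C^2(\R^n\setminus\{0\})$ and that
\begin{equation}\label{ell}
\frac{\kappa(\log(e+|z|))^{\alpha}}{\Lambda(1+|z|)^{2-q+\alpha}}|\xi|^2\le\langle\partial^2\tx L(z)\xi,\xi\rangle\le\Lambda|\xi|^2
\end{equation}
for $z\ne0$ and $\xi\in\R^n$. Here $\Lambda\ge1$, and $\kappa\colon[1,\infty)\to(0,1]$ is nonincreasing with
\begin{equation}\label{osg}
\kappa(1)=1,\qquad \kappa(2t)\ge\frac{\kappa(t)}{\Lambda},\qquad \int_1^\infty\kappa(t)\,{\rm d}t=\infty .
\end{equation}
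Neither radial structure nor superlinear growth is required.

\begin{theorem}\label{t2}
Assume \eqref{coef}, \eqref{range}, \eqref{ell} and \eqref{osg}. Let $\psi$ be locally Lipschitz or $\psi\equiv-\infty$, and let $u\in L^\infty_\loc(\Omega)$ be a constrained local minimizer of $\mathcal H$. Then for every ball $B$ with $8B\Subset\Omega$,
\begin{equation}\label{lip}
\|Du\|_{L^\infty(B)}\le c,
\end{equation}
where $c$ depends only on $n,q,\alpha,\Lambda,\kappa$, the radius of $B$, $\|a\|_{C^{0,\alpha}(8B)}$, $\|D\psi\|_{L^\infty(8B)}$ and $\osc_{8B}u$. If $\psi\in C^{1,\beta_0}_\loc(\Omega)$ for some $\beta_0\in(0,1]$, or $\psi\equiv-\infty$, then $Du$ is locally H\"older continuous. Local Lipschitz continuity and gradient H\"older continuity also hold for bounded relaxed minimizers, as defined in Section \ref{sa}.
\end{theorem}

\begin{theorem}\label{t3}
In the setting of Theorem \ref{t2}, assume also \eqref{dim} and $\tx L(z)\le\Lambda(1+|z|^{n/(n-1)})$. Then every constrained local minimizer of $\mathcal H$ is locally bounded.
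\end{theorem}

\noindent Taking $\kappa\equiv1$, Theorem \ref{t2} covers all $\mu$-elliptic integrands with bounded Hessian, that is, those with $\partial^2\tx L(z)\gtrsim(1+|z|)^{-\mu}\mathbb I$ for some $\mu\ge1$, in the range
\begin{equation}\label{mu}
1<q\le 2-\mu+\alpha .
\end{equation}
The strict version of \eqref{mu} is proposed as a formal threshold in \cite[Section 1.1]{ddp}. What is proved in \cite[Theorem 2]{ddp} requires $q<1+\alpha$, superlinear growth, $\psi\in W^{2,\infty}_\loc$ with a further condition on $D^2\psi$, and $\mu<\mu_{\max}(n,q,\alpha)$, where $\mu_{\max}\to1$ as $n\to\infty$. Theorem \ref{t2} contains that result. The next theorem shows that our conditions are sharp.

\begin{theorem}\label{t4}
Let $\alpha\in(0,1]$, $q>1$ and $s=0$. In each of the following cases there are a domain, a coefficient as in \eqref{coef} and an unconstrained local minimizer $u$ with the stated property.
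\begin{itemize}
\item[(i)] Let $\alpha<1$, $q=1+\alpha$ and $\tx L(z)=f(|z|)$, where $f\in C^1[0,\infty)\cap C^2(0,\infty)$, $f'(0)=0$, $f''>0$, $f'(\infty)=\infty$, and
\begin{equation}\label{slow}
tf''(t)=(\log t)^{\theta-1+o(1)}\quad\text{as }t\to\infty,\qquad 0\le\theta<1-\alpha .
\end{equation}
Then $u$ is bounded but not locally H\"older continuous, with any exponent.
\item[(ii)] Let $\mu>1$, $q>2-\mu+\alpha$ and $\tx L(z)=f(|z|)$, where $f'(0)=0$ and $f''(t)=(1+t)^{-\mu}$. Then $u$ is bounded but not locally Lipschitz.
\item[(iii)] Let $\mathcal H=\mathcal L$, and let \eqref{dim} fail. Then $u$ is not locally bounded.
\end{itemize}
\end{theorem}

\noindent To summarize, say that a functional is \emph{regular} if, for all domains and all coefficients as in \eqref{coef}, its bounded local minimizers have locally H\"older continuous gradient. Let $\bar{\tx L}_0(t):=t$ and $\bar{\tx L}_{i+1}:=\log(1+\bar{\tx L}_i)$.

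\begin{corollary}\label{cor}
Let $s=0$ and $q>1$.
\begin{itemize}
\item $\mathcal L$ is regular if and only if \eqref{range} holds. The same conclusion holds for all its local minimizers, bounded or not, if and only if \eqref{range} and \eqref{dim} hold.
\item If $\tx L(z)=|z|(\log^\theta(e+|z|)-1)$, $\theta\in(0,1]$ and $q=1+\alpha$, then $\mathcal H$ is regular if and only if $\theta\ge1-\alpha$.
\item If $\tx L(z)=|z|\bar{\tx L}_{i+1}(|z|)$, $i\ge1$ and $q=1+\alpha$, then $\mathcal H$ is regular if and only if $\alpha=1$.
\end{itemize}
\end{corollary}

\noindent Two questions are not decided here. We prove that the integral condition in \eqref{osg} is sharp only on the scale of powers of the logarithm. Moreover, the integrand in Theorem \ref{t4}(ii) has linear growth; we do not know whether a superlinear $\mu$-elliptic integrand violating \eqref{ell} can have bounded singular minimizers when $2-\mu+\alpha<q<1+\alpha$.

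Double phase functionals go back to Zhikov \cite{zh}, and belong to Marcellini's class of $(p,q)$-growth problems \cite{ma}. For $|z|^p+a(x)|z|^q$ with $p>1$, Colombo \& Mingione \cite{cm} and Baroni \& Colombo \& Mingione \cite{bcm} proved the regularity of bounded minimizers up to and including $q=p+\alpha$. This bound is optimal by the examples of Esposito \& Leonetti \& Mingione \cite{elm} and Balci \& Diening \& Surnachev \cite{bds}. The proofs in \cite{cm,bcm} use the pointwise uniform ellipticity of the integrand, which \eqref{model} lacks. De Filippis \& Mingione \cite{dm} treated \eqref{model} for $q<1+\alpha/n$ without assuming boundedness. De Filippis \& De Filippis \& H\"ast\"o \cite{ddh} recently extended this to vector-valued minimizers and more general integrands, again for $q<1+\alpha/n$ and $\mu$ close to one. See also \cite{dp} for multi-phase energies and \cite{ep} for Orlicz--Sobolev coefficients. To our knowledge, \cite{dm} and \cite{ddp} gave the best ranges so far for general and for bounded minimizers, respectively.

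\subsection{Technical novelties}
\begin{itemize}
\item \emph{A two-point principle in divergence form.} We compare $u(x)-u(y)$ with a concave function $\omega(|x-y|)$. This idea is due to Ishii \& Lions \cite{il}, and is related to the coupling method of Lindvall \& Rogers \cite{lr}. It has been applied to double phase equations in nondivergence form, or with coefficients that can be differentiated \cite{bk,frz,ss}. Since $a$ is only H\"older continuous, we double the variables in the weak formulation instead, as Kru\v{z}kov \cite{kr} did for conservation laws. Two null Lagrangians replace the matrix inequality of viscosity theory. The resulting Proposition \ref{two} does not involve the ellipticity ratio.
\item \emph{No smallness in the limiting case.} Roughly, Proposition \ref{two} allows barriers with $r\omega'(r)\le\eps\kappa(\log(1/r))$. By \eqref{osg}, such barriers can accommodate any oscillation. The same mechanism underlies the work of Kiselev \& Nazarov \& Volberg \cite{knv} on the critical quasi-geostrophic equation.
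\item \emph{Local boundedness.} We use the optimized radial cut-off functions of Bella \& Sch\"affner \cite{bs} and Hirsch \& Sch\"affner \cite{hs}. A double phase Sobolev inequality on spheres improves their type of condition, which here would read $(n-2)(q-1)\le1$, to \eqref{dim}.
\end{itemize}

\subsubsection*{Outline of the paper} Sections \ref{pre} and \ref{lav} contain preliminary material. The two-point principle is proved in Section \ref{tp} and applied in Section \ref{sch}. Theorems \ref{t1}--\ref{t3} are proved in Section \ref{app}, and Theorem \ref{t4} and Corollary \ref{cor} in Section \ref{sharp}.

\section{Preliminaries}\label{pre}
\subsection{Notation} The letter $c$ denotes positive constants that may change from line to line. Balls $B_r$ with no specified center are centered at the origin, $(v)_B$ is the average of $v$ on $B$, and $\phi_r$ is a standard mollifier supported in $B_r$. The scaling $u\mapsto u(x_0+Rx)/R$ preserves the structure of \eqref{gen}, so we work on fixed balls. We write $S\ge1$ for an upper bound on $\|a\|_{C^{0,\alpha}}$, on $\|D\psi\|_{L^\infty}$ and, when it is finite, on $\osc u$. In Sections \ref{pre}--\ref{app}, constants may depend on $n,q,\alpha,\Lambda,\kappa,S$. All conditions involving $\psi$ are void if $\psi\equiv-\infty$.

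\subsection{Structural assumptions}\label{sa}
Let $\tx K^\psi(B):=\{w\in W^{1,1}(B):w\ge\psi\}$. We call $u$ a \emph{constrained local minimizer} if, for every ball $B\Subset\Omega$, we have $u\in\tx K^\psi(B)$ and $\mathcal H(u;B)<\infty$, and $u$ minimizes $\mathcal H(\cdot;B)$ in $(u+W^{1,1}_0(B))\cap\tx K^\psi(B)$.

We call $u$ a \emph{bounded relaxed minimizer} if, for every ball $B\Subset\Omega$, it is the $L^1(B)$-limit of a uniformly bounded sequence $v_j\in\tx K^\psi(B)$ of finite energy with
\begin{equation}\label{almost}
\mathcal H(v_j;B)\le\mathcal H(w;B)+1/j\qquad\text{for all }w\in(v_j+W^{1,1}_0(B))\cap\tx K^\psi(B).
\end{equation}
This includes bounded local minimizers, with $v_j=u$. It also includes the limits of bounded minimizing sequences of Dirichlet problems, which at linear growth are a priori only in $BV$.

In Sections \ref{pre}--\ref{app} we assume \eqref{coef}, \eqref{range}, \eqref{ell} and \eqref{osg}. Subtracting a null Lagrangian, we replace the integrand by
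\[
H(x,z):=F(z)+a(x)G(z),
\]
where $F(z):=\tx L(z)-\tx L(0)-\langle\partial\tx L(0),z\rangle$ and $G(z):=(s^2+|z|^2)^{q/2}-s^q$. Since $q\le2$, the field $\partial G$ is globally $(q-1)$-H\"older continuous, and
\begin{equation}\label{growth}
0\le G(z)\le|z|^q,\qquad 0\le F(z)\le\Lambda|z|^2,\qquad |z|+a(x)|z|^q\le c(1+H(x,z)).
\end{equation}
Set $\tx d:=\log_2\Lambda$. By \eqref{osg},
\begin{equation}\label{kap}
\kappa(Tt)\ge\Lambda^{-1}T^{-\tx d}\kappa(t)\qquad\text{for }T,t\ge1 .
\end{equation}
Let $\lambda_0(|z|)$ be the coefficient of $|\xi|^2$ on the left of \eqref{ell}. Since $2-q+\alpha<2$, \eqref{kap} gives $T^2\lambda_0(Tt)\ge\lambda_0(t)/c$ for $T\ge1$. Hence $\lambda(t):=\inf_{T\ge1}T^2\lambda_0(Tt)$ satisfies
\begin{equation}\label{lam}
\lambda_0/c\le\lambda\le\lambda_0,\qquad \lambda\text{ is nonincreasing},\qquad t^2\lambda(t)\text{ is nondecreasing}.
\end{equation}
In particular $\lambda$ is locally Lipschitz on $(0,\infty)$ and $|t\lambda'(t)|\le2\lambda(t)$.

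\subsection{Tools from De Giorgi's theory}
We use the standard fact \cite[Lemma 7.1]{giu} that a nonnegative sequence with $m_{i+1}\le Cb^im_i^{1+\gamma}$, where $b>1$ and $\gamma>0$, tends to zero if $m_0\le C^{-1/\gamma}b^{-1/\gamma^2}$.

Let $u$ be a constrained minimizer, $0\le\chi\le1$ a Lipschitz cut-off function, and $v=(u-k)_\pm$. For the upper sign assume $k\ge\psi$ on $\{\chi>0\}$. Then $u\mp\chi^2v$ is admissible. On $\{\chi v>0\}$ its gradient is $(1-\chi^2)Du+\chi^2(\mp2vD\chi/\chi)$. By convexity,
\begin{equation}\label{cacc}
\int_{\{\chi v>0\}}\chi^2H(x,Du)\dx\le\int_{\{\chi v>0\}}\chi^2H\Big(x,\mp\frac{2vD\chi}{\chi}\Big)\dx .
\end{equation}

\section{Approximation in energy in constrained classes}\label{lav}
\noindent The following mollification argument is known, see \cite{elm,bgs} and \cite[Section 3]{ddp}. We give it because our growth assumptions are weaker.

\begin{lemma}\label{moll}
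Let $v\in\tx K^\psi(B_8)\cap L^\infty(B_8)$ have finite energy. There are $v^\eps\in\tx K^\psi(B_8)$, Lipschitz in $B_6$ and equal to $v$ outside $B_7$, such that $\osc v^\eps\le\osc v+S\eps$, and $v^\eps\to v$ and $H(\cdot,Dv^\eps)\to H(\cdot,Dv)$ in $L^1(B_8)$ as $\eps\to0$.
\end{lemma}
\begin{proof}
Take $\chi\in C_c^\infty(B_7)$ with $0\le\chi\le1$ and $\chi=1$ on $B_6$. Set $v^\eps:=(1-\chi)v+\chi(v*\phi_\eps+S\eps)\ge\psi$. Then $Dv^\eps=(1-\chi)Dv+\chi Dv*\phi_\eps+e_\eps$, where $e_\eps$ is uniformly bounded and tends to zero a.e. In $B_7$ we have $|Dv*\phi_\eps|\le c/\eps$. Jensen's inequality, applied with $\inf_{B_\eps(x)}a$ in place of $a(x)$, gives
\[
H(x,Dv*\phi_\eps)\le H(\cdot,Dv)*\phi_\eps+c\eps^{\alpha+1-q}|Dv|*\phi_\eps .
\]
By convexity, $|\partial H(x,z)|\le c(1+|z|)$ and \eqref{range}, it follows that $0\le H(\cdot,Dv^\eps)\le c(g+g*\phi_\eps)$ in $B_7$, where $g:=1+H(\cdot,Dv)$. The right-hand side converges in $L^1$, and $Dv^\eps\to Dv$ a.e. Generalized dominated convergence concludes the proof.
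\end{proof}

\section{An integral two-point principle}\label{tp}
\noindent In this section and the next, $u\in W^{1,2}(B_6)\cap C(B_6)$ satisfies $u\ge\psi$, $\osc u\le S$ and
\begin{equation}\label{vi}
\int_{B_6}\langle\partial H(x,Du),Dw-Du\rangle\dx\ge0\qquad\text{for all }w\in u+W^{1,2}_0(B_6),\ w\ge\psi .
\end{equation}
No constant will depend on the $W^{1,2}$-norm of $u$ or on its modulus of continuity.

\subsection{A density estimate}
\begin{lemma}\label{dens}
If $x_0\in B_5$ and $0<\varrho<1$, each of the sets $B_\varrho(x_0)\cap\{u\ge u(x_0)-3S\varrho\}$ and $B_\varrho(x_0)\cap\{u\le u(x_0)+3S\varrho\}$ has measure at least $\varrho^{3n}/c$.
\end{lemma}
\begin{proof}
Consider the first set. If $u(x_0)-\varrho<\sup_{B_\varrho(x_0)}\psi$, it is the whole ball, because $u\ge\psi$. Otherwise set
\[
\varrho_i:=\varrho(1+2^{-i})/2,\qquad k_i:=u(x_0)-\varrho_i,\qquad m_i:=|B_{\varrho_i}(x_0)\cap\{u>k_i\}| .
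\]
Use \eqref{cacc} with $k=k_i$ and a cut-off function $\chi$ between the balls of radii $\varrho_{i+1}$ and $\varrho_i$. By \eqref{growth},
$\int|D(\chi^2(u-k_i)_+)|\dx\le c4^i\varrho^{-2}m_i$. Sobolev's inequality gives $m_{i+1}\le(c8^i\varrho^{-3}m_i)^{n/(n-1)}$. If $m_0\le\varrho^{3n}/c$ with $c$ large, then $m_i\to0$. Thus $u\le u(x_0)-\varrho/2$ near $x_0$, contradicting continuity. The second set is treated in the same way, and there the obstacle plays no role.
\end{proof}

\subsection{Comparison with concave moduli}
Fix $\bar y\in B_3$ and let $\zeta(y):=S|y-\bar y|^2$. For $r\in[0,1]$ define
\begin{align*}
\tx O(r)&:=\max\{u(x)-u(y):|y-\bar y|\le1,\ |x-y|\le r\},\\
\tx m(r)&:=\max\big\{Sr,\ \max\{u(x)-u(y)-\zeta(y):|y-\bar y|\le1,\ |x-y|=r\}\big\}.
\end{align*}
The function $\tx m$ is continuous, $\tx m(0)=0$, and $\tx m$, $\tx O$ take values in $[0,S]$.

\begin{proposition}\label{two}
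There are $\eps_0\in(0,1/4)$ and $c_0\ge1$, depending only on $n,q,\alpha,\Lambda,\kappa,S$, with the following property. Let $0<r_-<r_+\le e^{-2}$, $\omega\in C^2[r_-,r_+]$, $\vartheta\in(0,1)$ and $\sigma>0$. Suppose that for all $r\in[r_-,r_+]$, with $M:=\omega'(r)$,
\begin{gather}
1\le M\le\frac1r,\qquad \vartheta\le-\frac{r\omega''(r)}{M}\le1,\qquad \frac{\sigma}{rM}\le\eps_0\vartheta^2,\label{h1}\\
\frac{(rM)^\alpha+\tx O(r)^{1/2}M^{\alpha-q}}{\kappa(\log(1/r))^\alpha}\le\eps_0\vartheta^2\frac{\sigma}{rM}.\label{h2}
\end{gather}
Then for every $r_0\in[2r_-,r_+/2]$,
\begin{equation}\label{concl}
(\tx m-\omega)(r_0)\le\max\{(\tx m-\omega)(r_-),(\tx m-\omega)(r_+)\}+c_0\sigma\log\frac1{\sigma r_-}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the test function.} Add a constant to $\omega$ so that the maximum in \eqref{concl} is zero. Then $\omega(r)\ge Sr$ at $r=r_\pm$, and hence on $[r_-,r_+]$ by concavity. For $y\in B_5$ and $r:=|x-y|\in[r_-,r_+]$, let
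\[
w(x,y):=u(x)-u(y)-\omega(r)-\zeta(y),\qquad E:=\{w>0\}.
\]
We have $w\le0$ if $r=r_\pm$ or $|y-\bar y|\ge1$. Define $\rho:=e^{w/\sigma}$ and $\varphi:=\sigma(\rho-1)$ on $E$, and $\varphi:=0$ elsewhere. Then $\varphi$ is continuous, compactly supported in $B_6\times B_6$, and of class $W^{1,2}$. Write
\[
\xi:=Du(x),\qquad \eta:=Du(y),\qquad \mathbf e:=(x-y)/r,\qquad p:=M\mathbf e,\qquad \nu:=D\zeta(y).
\]
On $E$ we have
\begin{equation}\label{der}
D_x\varphi=\rho(\xi-p),\qquad D_y\varphi=\rho(p-\eta-\nu),\qquad |\nu|^2=4S\zeta(y)\le4S\,\tx O(r).
\end{equation}
All double integrals below are taken over $E$.

Since $w\le u(x)-\psi(y)-Sr\le u(x)-\psi(x)$, the function $u-t\varphi(\cdot,y)$ is admissible in \eqref{vi} for small $t>0$. So is $u+\varphi(x,\cdot)$. Integrating in the remaining variable, we get
\begin{equation}\label{subsup}
\iint\langle\partial H(x,\xi),D_x\varphi\rangle\le0\le\iint\langle\partial H(y,\eta),D_y\varphi\rangle .
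\end{equation}

\emph{Step 2: the gradients at $x$ and $y$ are close.} Set $\mathcal B:=\langle\partial F(\xi)-\partial F(\eta),\xi-\eta\rangle$. We claim that
\begin{equation}\label{step2}
\iint\rho\,\mathcal B\le c\iint\rho\,\big(r^\alpha M^q+\tx O(r)^{1/2}\big).
\end{equation}
Define
\[
a_0(x,y):=\big((a*\phi_r)(y)-3Sr^\alpha\big)_+,\qquad b_1:=a(x)-a_0,\qquad b_2:=a(y)-a_0 .
\]
The number $(a*\phi_r)(y)$ differs from both $a(x)$ and $a(y)$ by at most $2Sr^\alpha$, and its derivatives in $y$ and $r$ are bounded by $cr^{\alpha-1}$. In particular $b_i\ge Sr^\alpha$ where $a_0>0$. Therefore, a.e.,
\begin{equation}\label{a0}
0\le b_i\le5Sr^\alpha,\qquad |D_xa_0|+|D_ya_0|\le c\,b_i/r\qquad(i=1,2).
\end{equation}
Let $\Gamma:=F+a_0G$. As $\xi$ does not depend on $y$, and $\eta$ does not depend on $x$, integration by parts gives
\begin{align*}
\iint\langle\partial\Gamma(\xi),D_y\varphi\rangle&=-\iint\varphi\langle\partial G(\xi),D_ya_0\rangle,\\
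\iint\langle\partial\Gamma(\eta),D_x\varphi\rangle&=-\iint\varphi\langle\partial G(\eta),D_xa_0\rangle .
\end{align*}
By \eqref{a0} and $\varphi\le\sigma\rho$, we can write $\varphi D_ya_0=\rho b_1z_1$ and $\varphi D_xa_0=\rho b_2z_2$ with $|z_i|\le c\sigma/r\le cM$. Set $\Delta:=\partial\Gamma(\xi)-\partial\Gamma(\eta)$. Combining the last two identities with \eqref{der} and \eqref{subsup}, we obtain
\begin{align}
\iint\rho\langle\Delta,\xi-\eta-\nu\rangle
&\le\iint\rho\big[b_1\langle\partial G(\xi),p-z_1-\xi\rangle+b_2\langle\partial G(\eta),p-\nu+z_2-\eta\rangle\big]\notag\\
&\le\iint\rho\big[b_1G(p-z_1)+b_2G(p-\nu+z_2)\big]\le c\iint\rho\,r^\alpha M^q .\label{mono}
\end{align}
Here we used that $G$ is convex and nonnegative, and that $|\nu|\le2S\le2SM$.

It remains to remove $\nu$. Convexity of $\Gamma$ and the H\"older continuity of $\partial\Gamma$ give
\begin{align*}
\Gamma(\eta)+\langle\partial\Gamma(\eta),\xi-\nu-\eta\rangle&\le\Gamma(\xi-\nu)\le\Gamma(\xi)-\langle\partial\Gamma(\xi),\nu\rangle+c|\nu|^q,\\
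\Gamma(\xi)+\langle\partial\Gamma(\xi),\eta+\nu-\xi\rangle&\le\Gamma(\eta+\nu)\le\Gamma(\eta)+\langle\partial\Gamma(\eta),\nu\rangle+c|\nu|^q .
\end{align*}
Adding these, we find $2\langle\Delta,\nu\rangle\le\langle\Delta,\xi-\eta\rangle+c|\nu|^q$. Thus $\langle\Delta,\xi-\eta-\nu\rangle\ge\mathcal B/2-c\,\tx O(r)^{1/2}$, and \eqref{step2} follows from \eqref{mono}.

\emph{Step 3: a Hardy type inequality.} This step uses the concavity of $\omega$, but not \eqref{vi}. Let $\theta:=\vartheta/(2n)$. We claim that
\begin{equation}\label{step3}
\frac\theta2\iint\rho\,\lambda(M)\frac{M\sigma}r\le\frac{32}\theta\iint\rho\,\mathcal B+c\sigma .
\end{equation}
Define
\[
v:=\eta-p,\quad h:=\frac{M^2}{M^2+|v|^2},\quad P:=\mathbf e\otimes\mathbf e+\theta(\mathbb I-\mathbf e\otimes\mathbf e),\quad T:=\lambda(M)hPv .
\]
For fixed $y$, the field $T$ is Lipschitz in $x$. We have $D_xp=\omega''\mathbf e\otimes\mathbf e+(M/r)(\mathbb I-\mathbf e\otimes\mathbf e)$. Hence \eqref{h1} and \eqref{lam} give
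\[
\frac{\theta M}r\le-\operatorname{tr}(PD_xp)\le\frac Mr,\qquad \frac{|D_x\lambda(M)|}{\lambda(M)}+\frac{|D_xh|}h+|D_xP|\le\frac cr .
\]
Since $h|v|\le M$, it follows that
\begin{equation}\label{divT}
\frac{\lambda(M)h}r\big(\theta M-c|v|\big)\le\diver_xT\le\frac{c\lambda(M)M}r\le\frac cr .
\end{equation}
The integral of $\diver_x(\varphi T)$ vanishes, and $\iint r^{-1}\le c$ because $n\ge2$. So
\begin{equation}\label{null}
\iint\rho\big[\langle T,\xi-p\rangle+\sigma\diver_xT\big]=\sigma\iint\diver_xT\le c\sigma .
\end{equation}
Let $d:=|\xi-\eta|$. By \eqref{divT}, the bracket in \eqref{null} is at least
\begin{equation}\label{brack}
\lambda(M)h\Big[\theta|v|^2-|v|d+\frac{\theta M\sigma}r-\frac{c|v|\sigma}r\Big].
\end{equation}
With $N:=M+|v|\ge|\eta|$, conditions \eqref{ell} and \eqref{lam} give
\[
\mathcal B\ge d^2\int_0^1\lambda(N+td)\,{\rm d}t\ge\lambda(2N)\,d\min\{d,N\}\ge\frac{\lambda(M)h}8\,d\min\{d,N\}.
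\]
Either $d\le\theta|v|/4$ or $|v|\le(4/\theta)\min\{d,N\}$. In both cases
\[
\lambda(M)h|v|d\le\frac\theta4\lambda(M)h|v|^2+\frac{32}\theta\mathcal B .
\]
For small $\eps_0$, Young's inequality and \eqref{h1} also give $c|v|\sigma/r\le\theta|v|^2/4+\theta M\sigma/(2r)$. Hence \eqref{brack} is at least
\[
\frac\theta2\lambda(M)h\Big(|v|^2+\frac{M\sigma}r\Big)-\frac{32}\theta\mathcal B\ge\frac\theta2\lambda(M)\frac{M\sigma}r-\frac{32}\theta\mathcal B,
\]
where we used $\sigma/r\le M$. This proves \eqref{step3}.

\emph{Step 4: conclusion.} As $1\le M\le1/r$, we have $\lambda(M)M^2\ge M^{q-\alpha}\kappa(\log(1/r))^\alpha/c$. So \eqref{h2} implies
\[
r^\alpha M^q+\tx O(r)^{1/2}\le c\eps_0\theta^2\lambda(M)M\sigma/r .
\]
Insert \eqref{step2} in \eqref{step3}, and choose $\eps_0$ so small that the resulting term can be absorbed. Since $\lambda(M)M/r\ge\lambda(M)M^2\ge\lambda(1)$ and $\sigma\le\vartheta$, we get
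\begin{equation}\label{expint}
\iint e^{w/\sigma}\le c/\sigma .
\end{equation}

If $\tx m(r_0)=Sr_0$, then \eqref{concl} is immediate. Otherwise $W:=(\tx m-\omega)(r_0)=w(x_0,y_0)$ for some pair with $|x_0-y_0|=r_0$. Apply Lemma \ref{dens} at $x_0$ and at $y_0$ with $\varrho=\sigma r_-$. We obtain a product set of measure at least $\varrho^{6n}/c$ on which $r_-<r<r_+$ and $w\ge W-c\sigma$; here we use $\omega'\le1/r_-$. If $W>c\sigma$, this set lies in $E$, and \eqref{expint} gives $\varrho^{6n}e^{W/\sigma}\le c/\sigma$. In either case \eqref{concl} follows.
\end{proof}

\section{Schauder estimates}\label{sch}
\noindent We keep the setting of Section \ref{tp}, and fix $A:=2(\tx d+10)/\alpha$.

\subsection{A logarithmic modulus of continuity}
\begin{lemma}\label{logmod}
If $\bar y\in B_1$ and $0<r\le e^{-2}$, then $\tx O(r)+\tx m(r)\le c\log^{-A}(1/r)$.
\end{lemma}
\begin{proof}
First let $\bar y\in B_3$, and set $g(t):=\tx m(e^{-t})$. We claim that there are $\eps_2>0$ and $t_*\ge2$ such that, whenever $t\ge t_*$ and $e^{-t/2}\le\delta\le\eps_2\kappa(t)$,
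\begin{equation}\label{decay}
g(t)-g(2t)\le\delta t\quad\Longrightarrow\quad g(2t)-g(4t)\le2^{-A}\delta t .
\end{equation}
Define $b$ by $3e^{-b}=2^{-A}$. We apply Proposition \ref{two} with
\[
r_+=e^{-t},\quad r_0=e^{-2t},\quad r_-=e^{-4t},\quad \omega(r)=2\delta t\,(r/r_+)^{b/t},\quad \vartheta=\tfrac12,\quad \sigma=\eps_1\delta .
\]
On $[r_-,r_+]$ we have
\[
2be^{-3b}\delta\le rM\le2b\delta,\qquad M\ge2be^{-3b}e^{t/2},\qquad -r\omega''/M=1-b/t .
\]
Choose $\eps_1$ so small that $\sigma/(rM)\le\eps_0/4$ and $5c_0\eps_1\le e^{-b}$. The right-hand side of \eqref{h2} is then at least $\eps_0\eps_1/(8b)$. By \eqref{kap}, the left-hand side is at most $c\eps_2^\alpha+ct^{\tx d}e^{-(q-\alpha)t/2}$. Since $q>\alpha$, both \eqref{h1} and \eqref{h2} hold for $\eps_2$ small and $t_*$ large. We may also assume $\log(1/(\sigma r_-))\le5t$. Then \eqref{concl} gives
\[
g(2t)\le\max\{g(t)-2\delta t,\ g(4t)\}+3e^{-b}\delta t .
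\]
If $g(t)-g(2t)\le\delta t$, the maximum cannot be its first entry, because $3e^{-b}<1$. This proves \eqref{decay}.

Enlarge $t_*$ so that $e^{-t/2}\le\min\{\eps_2\kappa(t),2^{-A-1}\}$ for $t\ge t_*$. Since also $2^{-A-1}\le1/\Lambda$, the restrictions on $(t,\delta)$ are inherited by $(2t,2^{-A-1}\delta)$. So \eqref{decay} can be iterated.

Let $t_k:=2^kt_*$. By \eqref{osg} there is $J$, independent of $u$ and $\bar y$, with $\eps_2\sum_{k\le J}t_k\kappa(t_k)>S$. As $0\le g\le S$, some $j\le J$ satisfies $g(t_j)-g(t_{j+1})\le\eps_2\kappa(t_j)t_j$. Iterating \eqref{decay} from $t_j$, we get $g(t_k)-g(t_{k+1})\le c2^{-Ak}$ for $k\ge J$. Since $g(t)\to0$ as $t\to\infty$, summation yields
\[
g(t_k)\le ct_k^{-A}\qquad\text{for all }k\ge0 .
\]
Now let $|y|\le2$ and $|x-y|\le e^{-t_k}$. Choose $z$ with $|z-x|=|z-y|=e^{-t_k}$. The last estimate, with $\bar y=z$ and with $\bar y=y$, gives $u(x)-u(y)\le ct_k^{-A}$. The lemma follows, since $t_{k+1}=2t_k$ and $\tx m(r)\le\max\{Sr,\tx O(r)\}$.
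\end{proof}

\subsection{Lipschitz regularity}
\begin{proposition}\label{plip}
We have $\|Du\|_{L^\infty(B_1)}\le K$, with $K\equiv K(n,q,\alpha,\Lambda,\kappa,S)$.
\end{proposition}
\begin{proof}
Let $\bar y\in B_1$. Define $\Phi$ on $[0,e^{-2}]$ by $\Phi(0)=0$ and $\Phi'(r)=1-1/\log(1/r)$. Then $1/2\le\Phi'\le1$ and $-r\Phi''(r)=\log^{-2}(1/r)$. It suffices to prove that $\tx m\le K\Phi$ for large $K$, since then $u(x)-u(\bar y)\le K|x-\bar y|$ for $x$ near $\bar y$.

Suppose that $\tx m-K\Phi$ has a positive maximum at $r_0\in(0,e^{-2}]$, and set $t:=\log(1/r_0)$. By Lemma \ref{logmod},
\begin{equation}\label{Kr}
Kr_0\le2\tx m(r_0)\le ct^{-A}.
\end{equation}
In particular $t$ is as large as we wish if $K$ is large. Choose
\[
r_\pm=2^{\pm1}r_0,\qquad \vartheta=\frac1{4t^2},\qquad \sigma=\frac{Kr_0}{t^5},
\]
and
\[
\omega(r)=\frac K2\big(\Phi(r)+\Phi(r_0)+\Phi'(r_0)(r-r_0)\big).
\]
Then $K/2\le M\le K$, the ratio $\sigma/(rM)$ is comparable to $t^{-5}$, and \eqref{h1} holds for large $t$. The right-hand side of \eqref{h2} is at least $t^{-9}/c$. By \eqref{kap}, \eqref{Kr} and Lemma \ref{logmod}, its left-hand side is at most $ct^{\tx d}(t^{-A\alpha}+t^{-A/2})\le ct^{-10}$. So Proposition \ref{two} applies.

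We have $\omega(r_0)=K\Phi(r_0)$ and $\omega(r_\pm)\ge K\Phi(r_\pm)+Kr_0/(ct^2)$. Since $r_0$ maximizes $\tx m-K\Phi$, inequality \eqref{concl} gives
\[
\frac{Kr_0}{ct^2}\le c_0\sigma\log\frac2{\sigma r_0}\le\frac{cKr_0}{t^4}.
\]
This is false for large $t$.
\end{proof}

\subsection{Gradient H\"older continuity}
The remaining step is a standard comparison argument, in the spirit of Choe \cite{ch}.
\begin{proposition}\label{phol}
If $\psi\in C^{1,\beta_0}(B_1)$ or $\psi\equiv-\infty$, then $[Du]_{0,\beta;B_{1/2}}\le c$. Here $\beta\in(0,1)$ and $c$ depend also on $\beta_0$ and $[D\psi]_{0,\beta_0;B_1}$.
\end{proposition}
\begin{proof}
Add to $F$ a smooth convex function that vanishes for $|z|\le K$ and whose Hessian is bounded, and uniformly positive for $|z|\ge2K$. The sum $\hat F$ satisfies $\mathbb I/c\le\partial^2\hat F\le c\,\mathbb I$, and $\partial\hat F(Du)=\partial F(Du)$ in $B_1$. For $B:=B_r(x_0)\subset B_1$, let $\mathcal A:=\partial\hat F+a(x_0)\partial G$, and let $v\in u+W^{1,2}_0(B)$ solve $\diver\mathcal A(Dv)=0$. Then $v$ is bounded and $\fint_B|Dv|^2\dx\le c$.

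The function $\varphi:=(\psi-v)_+$ belongs to $W^{1,2}_0(B)$, and
\[
\frac1c\int_B|D\varphi|^2\dx\le\int_B\langle\mathcal A(D\psi)-\mathcal A(Dv),D\varphi\rangle\dx=\int_B\langle\mathcal A(D\psi)-\mathcal A(D\psi(x_0)),D\varphi\rangle\dx .
\]
Hence $\fint_B|D\varphi|^2\dx\le cr^{2\beta_0(q-1)}$. Test \eqref{vi} with $v+\varphi$ in $B$ and $u$ elsewhere. With $\gamma:=\min\{\alpha,\beta_0(q-1)\}$, we find
\[
\frac1c\fint_B|Du-Dv|^2\dx\le\fint_B\langle\mathcal A(Du),Du-Dv\rangle\dx\le cr^\alpha+\fint_B\langle\partial H(x,Du),D\varphi\rangle\dx\le cr^\gamma .
\]
The eigenvalues of $\partial\mathcal A(z)$ are comparable to $g(|z|)/|z|$, where $g(t):=t+a(x_0)(s^2+t^2)^{(q-2)/2}t$ satisfies $q-1\le tg'(t)/g(t)\le1$. Let $\mathcal G(t):=\int_0^tg$. For bounded solutions of such equations, Lieberman \cite[Lemma 5.1]{lie} proves that
\[
\fint_{B_\varrho(x_0)}\mathcal G(|Dv-(Dv)_{B_\varrho(x_0)}|)\dx\le c\Big(\frac\varrho r\Big)^{\gamma_*}\fint_B\mathcal G(|Dv-(Dv)_B|)\dx\qquad(\varrho<r),
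\]
with $c$ and $\gamma_*>0$ depending only on $n$, $q$ and the comparability constants. Since $t^2/2\le\mathcal G(t)\le c(1+t^2)$, we conclude that
\[
\fint_{B_\varrho(x_0)}|Du-(Du)_{B_\varrho(x_0)}|^2\dx\le c(r/\varrho)^nr^\gamma+c(\varrho/r)^{\gamma_*}.
\]
Choose $\varrho=r^{1+\gamma/(n+\gamma_*)}$ and apply Campanato's theorem.
\end{proof}

\section{Approximation scheme and proof of Theorems \ref{t1}--\ref{t3}}\label{app}
\subsection{Proof of Theorem \ref{t2}}
After scaling, $B=B_1$. Let $v_j$ satisfy \eqref{almost} on $B_8$, with $v_j=u$ if $u$ is a local minimizer. Lemma \ref{moll} provides $\tilde v_j$, Lipschitz in $B_6$, with $\tilde v_j\to u$ in $L^1(B_8)$ and $\mathcal H(\tilde v_j;B_8)\le\mathcal H(v_j;B_8)+1/j$. Choose $\delta_j\in(0,1/2)$ with $\delta_j\int_{B_6}|D\tilde v_j|^2\dx\le1/j$, and set $H_j:=H+\delta_j|z|^2$. Let $u_j$ minimize $\int_{B_6}H_j(x,Dw)\dx$ among all $w\in\tilde v_j+W^{1,2}_0(B_6)$ with $w\ge\psi$.

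By truncation, $\osc u_j\le\osc\tilde v_j$. Comparing $u_j$ with $\max\{u_j+\varphi,\psi\}$ shows that $u_j-\psi$ (or $u_j$, if there is no obstacle) is a quasiminimizer of $\int(1+|Dw|^2)\dx$. Hence $u_j$ is continuous in $B_6$ by \cite[Theorem 7.6]{giu}. The function $F+\delta_j|z|^2$ satisfies \eqref{ell} with $\Lambda+1$ in place of $\Lambda$. Therefore Propositions \ref{plip} and \ref{phol} apply to $u_j$, with constants independent of $j$.

It remains to identify the limit. Extended by $\tilde v_j$, the function $u_j$ is admissible in \eqref{almost}. Thus $\int_{B_6}H_j(x,D\tilde v_j)-H_j(x,Du_j)\dx\le3/j$. By \eqref{vi} for $u_j$,
\[
\int_{B_6}H_j(x,D\tilde v_j)-H_j(x,Du_j)-\langle\partial H_j(x,Du_j),D\tilde v_j-Du_j\rangle\dx\le\frac3j .
\]
The integrand is nonnegative. In $B_1$ we have $|Du_j|\le K$, so there it is at least $\frac12\lambda(K+1)\min\{d_j,d_j^2\}$, where $d_j:=|D\tilde v_j-Du_j|$. Hence $d_j\to0$ in $L^1(B_1)$, and $Du_j\to Du$ in $B_1$ in the sense of distributions. The bounds on $Du_j$ pass to $Du$. \qed

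\subsection{Proof of Theorem \ref{t3}}
Let $d:=n-1$, $n':=n/(n-1)$ and $\gamma:=\min\{q-1,1/d\}$. We work in $B_1$, with $B_2\Subset\Omega$.

\begin{lemma}\label{sph}
Assume \eqref{dim}. There is $\tx e_0>0$ with the following property. If $\Sigma=\partial B_\tau$ with $\tau\in[1/2,1]$, if $0\le v\in W^{1,1}(\Sigma)$, and if
\[
\tx e:=\int_{\Sigma\cap\{v>0\}}\big(1+|D_\Sigma v|+a|D_\Sigma v|^q\big)\le\tx e_0,
\]
then $\int_\Sigma(v^{n'}+av^q)\le c\,\tx e^{1+\gamma}$.
\end{lemma}
\begin{proof}
For small $\tx e_0$, the function $v$ vanishes on half of $\Sigma$. So $\|v\|_{L^{d'}(\Sigma)}\le c\,\tx e$, where $d':=d/(d-1)$, or $d':=\infty$ if $d=1$. This controls $\int_\Sigma v^{n'}$, and also $\int_\Sigma av^q$ if $q\le d'$.

Assume now $q>d'$. Choose $\varrho_0=c\,\tx e^{1/d}$ so that $v$ vanishes on half of every spherical cap of radius $\varrho_0$. By Besicovitch's theorem, we can cover $\Sigma\cap\{a>0\}$ by caps $C_i=\Sigma\cap B_{\varrho_i}(x_i)$ with bounded overlap, where
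\[
\varrho_i=\min\{\varrho_0,(a(x_i)/2S)^{1/\alpha}\}.
\]
On $C_i$ the coefficient $a$ is comparable to $a(x_i)$. If $\varrho_i=\varrho_0$, Poincar\'e's inequality gives $\int_{C_i}av^q\le c\varrho_0^q\int_{C_i}a|D_\Sigma v|^q$. If $\varrho_i<\varrho_0$, then $a\le c\varrho_i^\alpha$ on $C_i$, and
\begin{align*}
\int_{C_i}av^q&\le c\varrho_0^q\int_{C_i}a|D_\Sigma v|^q+c\varrho_i^{d+\alpha}(v)_{C_i}^q\\
&\le c\varrho_0^q\int_{C_i}a|D_\Sigma v|^q+c\varrho_i^{d+\alpha-q(d-1)}\|v\|_{L^{d'}(C_i)}^q .
\end{align*}
Condition \eqref{dim} says precisely that the last exponent of $\varrho_i$ is nonnegative. Summing, and using $q>d'$, we get $\int_\Sigma av^q\le c\,\tx e^{1+q/d}+c\,\tx e^q$.
\end{proof}

\noindent Let $J(k,r):=\int_{B_r\cap\{u>k\}}(1+H(x,Du))\dx$. We only consider levels $k\ge\sup_{B_1}\psi$ so large that $J(k,1)\le\min\{1,|B_{1/2}|/2\}$. Fix $1/2\le r'<r\le1$, and write $v:=(u-k)_+$ and $J:=J(k,r)$.

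By \eqref{growth} and Fubini's theorem, there is a set $I\subset(r',r)$ with $|I|\ge(r-r')/2$ such that $v\in W^{1,1}(\partial B_\tau)$ and $\tx e\le cJ/(r-r')$ for $\tau\in I$. Use \eqref{cacc} with $\chi(x):=|I\cap(|x|,\infty)|/|I|$. Since $H(x,z)\le c|z|^{n'}+a(x)|z|^q$ and $n',q\le2$, Lemma \ref{sph} gives
\[
\int_{B_{r'}\cap\{u>k\}}H(x,Du)\dx\le\frac{cJ^{1+\gamma}}{(r-r')^4},
\]
provided that $cJ/(r-r')\le\tx e_0$. In the opposite case this inequality is trivial, as its left-hand side is at most $J$. The Sobolev--Poincar\'e inequality also gives $|B_{r'}\cap\{u>k+\delta\}|\le c\delta^{-n'}J^{n'}$ for $\delta>0$.

Therefore $J_i:=J(k+1-2^{-i},(1+2^{-i})/2)$ satisfies $J_{i+1}\le c16^iJ_i^{1+\gamma}$. Since $J(k,1)\to0$ as $k\to\infty$, for large $k$ we have $J_i\to0$, that is, $u\le k+1$ in $B_{1/2}$. The lower bound is proved in the same way. \qed

\subsection{Proof of Theorem \ref{t1}}
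The eigenvalues of the Hessian of $|z|\log(1+|z|)$ lie between $(1+|z|)^{-1}$ and $2$. Under \eqref{range}, condition \eqref{ell} therefore holds with $\kappa\equiv1$, and Theorems \ref{t2} and \ref{t3} apply. \qed

\section{Sharpness, Theorem \ref{t4} and Corollary \ref{cor}}\label{sharp}
\noindent In this section $H(x,z):=\tx L(z)+a(x)|z|^q$.

\subsection{Proof of Theorem \ref{t4}(i)}
It suffices to treat $n=2$. Indeed, by Fubini's theorem, a minimizer remains one when dummy variables are added. We prescribe a function $v$ and its flux, and then read off a coefficient for which $v$ is a subsolution.

We work in the closed upper half of a small disc $B=B_R\subset\R^2$, minus the origin, and reduce $R$ whenever necessary. Subscripts on $\rho,\tau,v$ denote partial derivatives, and $o(1)$ refers to $x\to0$. Put $\delta:=(1-\alpha-\theta)/6$, and fix an integer $m\ge1+1/\delta$. Define
\[
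k:=\log\frac1{|x|},\qquad \eps:=k^{2\delta-1},\qquad \rho:=(x_2^2+\eps x_1^2)^{1/2},\qquad \tau:=\frac{x_2}\rho\in[0,1],
\]
and
\[
v:=\omega(\rho)\Theta(\tau),\qquad \omega(\rho):=\log^{-\delta}(1/\rho),\qquad \Theta(\tau):=1-(1-2\tau)_+^m .
\]
Note that $k^{-1/2}|x|\le\rho\le|x|$.

\emph{Step 1: derivatives of $v$.} We have $|D\eps|\le c\eps/(k|x|)$ and $|D^2\eps|\le c\eps/(k|x|^2)$. Hence
\[
\rho_1=\frac{\eps x_1}\rho\big(1+O(1/k)\big),\quad \rho_2=\tau\big(1+O(\eps/k)\big),\quad D^2(\rho^2)=\operatorname{diag}(2\eps,2)+O(\eps/k).
\]
With the weights $\mathsf w_1:=\sqrt\eps$ and $\mathsf w_2:=1$, it follows that
\begin{equation}\label{wts}
|\rho_i|+\rho|\tau_i|\le c\,\mathsf w_i,\qquad \rho|\rho_{ij}|+\rho^2|\tau_{ij}|\le c\,\mathsf w_i\mathsf w_j,\qquad \rho\tau_2=1-\tau^2+O(\eps).
\end{equation}
Let $W:=\omega'(\rho)+\omega(\rho)\Theta'(\tau)/\rho$. The quantities $\omega'$, $\rho|\omega''|$ and $\omega/(k\rho)$ are comparable, so
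\[
k^{-1-\delta}/(c\rho)\le W\le c/\rho .
\]
The derivative $v_2=\omega'\rho_2\Theta+\omega\Theta'\tau_2$ is comparable to $W$. To see this, note that $\Theta'\ge1/c$ for $\tau\le1/4$, that $\rho_2\Theta\ge1/c$ for $\tau\ge1/4$, and that $\rho\tau_2\ge1/2$ wherever $\Theta'\ne0$. The choice of $m$ gives $|\Theta''|\le ck^\delta(\Theta'+1/k)$, as one checks by comparing $(1-2\tau)_+$ with $k^{-1/(m-1)}$. The chain rule and \eqref{wts} now give
\begin{equation}\label{dv}
W/c\le v_2\le cW,\qquad |v_1|\le c\sqrt\eps\,W,\qquad |v_{ij}|\le ck^\delta\,\mathsf w_i\mathsf w_jW/\rho .
\end{equation}
Let $\nu:=Dv/|Dv|$, so that $\diver\nu=(v_{11}v_2^2-2v_{12}v_1v_2+v_{22}v_1^2)/|Dv|^3$. Then
\begin{equation}\label{nu1}
|\diver\nu|\le\frac{ck^\delta\eps}\rho,\qquad \langle D\tau,\nu\rangle=\frac{1-\tau^2+O(\eps)}\rho .
\end{equation}
Where $\tau\ge1/2$, the vector $\nu$ is the unit normal to the level sets of $\rho^2$. Since $D^2(\rho^2)\ge\eps\,\mathbb I$,
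\begin{equation}\label{nu2}
\diver\nu\ge\frac\eps{c\rho}\qquad\text{where }\tau\ge1/2 .
\end{equation}

\emph{Step 2: the flux.} Set $b:=k^{\theta-1+4\delta}$ and $\Sigma:=f'(1/|x|)+b(1+\tau)$. By \eqref{slow} we have $\Sigma=k^{\theta+o(1)}$, and the gradients of $f'(1/|x|)$ and $b$ are at most $k^{\theta-1+o(1)}/\rho$ in modulus. Therefore
\[
\rho\diver(\Sigma\nu)\ge\rho\Sigma\diver\nu+b\big(1-\tau^2-c\eps\big)-k^{\theta-1+o(1)} .
\]
For $\tau\le1/2$, by \eqref{nu1}, the right-hand side is at least $b/2-k^{\theta-1+3\delta+o(1)}>0$. For $\tau\ge1/2$, by \eqref{nu2} and $b\eps\le k^{\theta-1}$, it is at least $k^{\theta-1+2\delta+o(1)}-k^{\theta-1+o(1)}>0$. Thus
\begin{equation}\label{subs}
\diver(\Sigma\nu)\ge0 .
\end{equation}

\emph{Step 3: the coefficient.} Since $\log|Dv|=k+O(\log k)$, condition \eqref{slow} gives
\[
|f'(|Dv|)-f'(1/|x|)|\le k^{\theta-1+o(1)} .
\]
So $N:=\Sigma-f'(|Dv|)$ lies in $[b/2,3b]$. Moreover $|DN|\le cb/\rho$, by \eqref{slow} and \eqref{dv}. Define
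\[
a:=\frac{N}{q|Dv|^\alpha}>0,\qquad a(0):=0 .
\]
Then $\partial H(x,Dv)=\Sigma\nu$. By \eqref{dv} and the lower bound on $W$,
\[
a+\rho|Da|\le ck^\delta b\,(k^{1+\delta}\rho)^\alpha\le ck^{\theta-1+\alpha+6\delta}\rho^\alpha=c\rho^\alpha .
\]
As $\rho$ is Lipschitz, this implies $a\in C^{0,\alpha}$ on the closed half disc. Indeed, one uses the bound on $Da$ if $|x-y|\le\rho(x)/c$, and the bound on $a$ otherwise. Extend $a$ evenly and $v$ oddly across $\{x_2=0\}$, where $v$ vanishes.

\emph{Step 4: comparison.} The function $v$ is bounded, and $|Dv|\le ck^{1/2}/|x|$. Since $q<2$, it has finite energy. By superlinearity and strict convexity, $\mathcal H(\cdot;B)$ has a unique minimizer $u\in v+W^{1,1}_0(B)$. It is bounded by truncation, and odd in $x_2$ by uniqueness. Hence $\varphi:=(v-u)_+$ is a bounded element of $W^{1,1}_0(B^+)$, where $B^+:=B\cap\{x_2>0\}$.

By convexity, $\Sigma|Du|\le H(x,Du)-f(0)+\Sigma|Dv|$, so $\Sigma|D\varphi|\in L^1(B^+)$. Test \eqref{subs} with $\varphi$, cut off in $B_r$. The error due to the cut-off is $O(r\log(1/r))$, because $\Sigma\le ck$. Letting $r\to0$ gives $\int_{B^+}\langle\Sigma\nu,D\varphi\rangle\dx\le0$. Therefore
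\[
\int_{B^+\cap\{v>u\}}H(x,Du)-H(x,Dv)\dx\ge-\int_{B^+}\langle\Sigma\nu,D\varphi\rangle\dx\ge0 .
\]
So replacing $u$ by $u+\varphi$ in $B^+$ gives another minimizer, and $\varphi=0$ by uniqueness. In the cone $\{x_2\ge|x|/2\}$ we thus have $u\ge v\ge\log^{-\delta}(2/|x|)$. Since $u$ is odd in $x_2$, it is not H\"older continuous near the origin. \qed

\subsection{Proof of Theorem \ref{t4}(ii)}
This is a variant of the one-dimensional example of Giaquinta \& Modica \& Sou\v{c}ek \cite{gms}. Let $\gamma:=\alpha/(q+\mu-2)\in(0,1)$. On $(-1,1)^n$, set
\[
u(x):=\frac{x_1|x_1|^{-\gamma}}{1-\gamma},\qquad a(x):=\frac{|x_1|^\alpha(1+|x_1|^\gamma)^{1-\mu}}{q(\mu-1)} .
\]
Then $a\in C^{0,\alpha}$, and $u$ is bounded and has finite energy. We have $f'(\infty)-f'(t)=(1+t)^{1-\mu}/(\mu-1)$, so $\partial H(x,Du)$ is the constant vector $f'(\infty)e_1$. By convexity $u$ is a minimizer, and $|Du|=|x_1|^{-\gamma}$ is unbounded. \qed

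\subsection{Proof of Theorem \ref{t4}(iii)}
If \eqref{dim} fails, then $n\ge3$ and we can choose $\gamma$ with $(n-1+\alpha)/q<\gamma<n-2$. Write $x=(x',x_n)\in Q:=(-1,1)^n$. For $j\ge1$, let $D_j\subset\R^{n-1}$ be the ball with center $2^{-j}e_1$ and radius $r_j:=2^{-j-4}$. The balls $2D_j$ are disjoint. Take $\chi_j\in C_c^\infty(2D_j)$ with $\chi_j=1$ on $D_j$ and $|D\chi_j|\le c/r_j$, and set
\[
a(x):=\operatorname{dist}\Big(x',\R^{n-1}\setminus\bigcup_jD_j\Big)^\alpha,\qquad u_0(x):=\sum_jr_j^{-\gamma}\chi_j(x').
\]
Since $a|Du_0|=0$, we have $\mathcal L(u_0;Q)\le c\sum_jr_j^{n-2-\gamma}\log(1/r_j)<\infty$. Let $u$ minimize $\mathcal L(\cdot;Q)$ in $u_0+W^{1,1}_0(Q)$.

In the tube $T_j:=\frac12D_j\times(-1,1)$ we have $a\ge(r_j/2)^\alpha$, and $u=r_j^{-\gamma}$ at both ends. Integrating in $x_n$, we obtain
\[
\fint_{T_j}|u-r_j^{-\gamma}|^q\dx\le c\fint_{T_j}|\partial_nu|^q\dx\le cr_j^{1-n-\alpha}\mathcal L(u_0;Q)=o(r_j^{-\gamma q}).
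\]
Hence $u\ge r_j^{-\gamma}/2$ on all but a vanishing fraction of $T_j$. So $u$ is unbounded in $(-3/4,3/4)^n$. \qed

\subsection{Proof of Corollary \ref{cor}}
For $q>1+\alpha$, \cite[Theorem 4]{ddp} gives a coefficient as in \eqref{coef} and a smooth boundary datum for which the minimizer of $\mathcal L$ is not locally Lipschitz. This minimizer is bounded by truncation. The first assertion now follows from Theorems \ref{t1} and \ref{t4}(iii).

In the second assertion, the Hessian of $\tx L$ is bounded. Its least eigenvalue and its radial eigenvalue are both comparable to $\log^{\theta-1}(e+|z|)/(e+|z|)$. Thus \eqref{ell} holds with $\kappa(t)=t^{(\theta-1)/\alpha}$, which satisfies \eqref{osg} if $\theta\ge1-\alpha$. If $\theta<1-\alpha$, Theorem \ref{t4}(i) applies.

In the third assertion, the Hessian is bounded and the same two eigenvalues are comparable to $\bar{\tx L}_{i+1}'(|z|)$. If $\alpha=1$, then \eqref{ell} and \eqref{osg} hold with $\kappa=\bar{\tx L}_i'/\bar{\tx L}_i'(1)$. If $\alpha<1$, then \eqref{slow} holds with $\theta=0$, and Theorem \ref{t4}(i) applies. \qed

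\end{document}
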